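# An elementary proof of zero-measure singular continuous spectrum for the critical unitary almost Mathieu operator, at every phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillman, Ong and Zhang proved that the quantum walk on $\mathbb Z$ with quasi-periodic rotation coins has Cantor spectrum of measure zero for every irrational frequency, and that the spectrum is purely singular continuous for almost every phase. We give a short, self-contained proof that uses no cocycles, Lyapunov exponents, Kotani theory or periodic approximants. It also improves "almost every phase" to "every phase".

## 1. Introduction

Fix an irrational $\beta$. For $\theta\in\mathbb R/\mathbb Z$ put $c_n=\cos 2\pi(\theta+n\beta)$ and $s_n=\sin 2\pi(\theta+n\beta)$. The critical unitary almost Mathieu operator $U_\theta$ acts on $\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$ by
$$
(U_\theta\psi)_{\uparrow,n}=c_{n-1}\psi_{\uparrow,n-1}-s_{n-1}\psi_{\downarrow,n-1},\qquad
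(U_\theta\psi)_{\downarrow,n}=s_{n+1}\psi_{\uparrow,n+1}+c_{n+1}\psi_{\downarrow,n+1}.
$$

**Theorem.** *For every irrational $\beta$, the spectrum $\Sigma$ of $U_\theta$ does not depend on $\theta$ and is a Cantor set of zero Lebesgue measure. For every $\theta$, the operator $U_\theta$ has neither absolutely continuous spectrum nor eigenvalues, so its spectrum is purely singular continuous.*

### Previous results

Shikano and Katsura [SK] studied this walk and its self-duality. The main theorem of Fillman, Ong and Zhang [FOZ, Theorem 1.1] is the statement above, with eigenvalues excluded only for almost every $\theta$. Their proof of zero measure combines Avila's global theory [A], a Johnson-type theorem for singular CMV matrices, trace-class scattering theory and Kotani theory. Their exclusion of eigenvalues uses an estimate on trigonometric products due to Avila, Jitomirskaya and Marx [AJM].

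Cedzich, Fillman and Ong [CFO] extended these results to a family with two coupling constants, again using global theory. Our $U_\theta$ is their case $\lambda_1=\lambda_2=1$. In the remarks after their Theorem 2.2 they note that numerics suggest purely singular continuous spectrum at all phases. They also note that they could not adapt the gauge with which Jitomirskaya [J] proved this for the self-adjoint critical almost Mathieu operator.

The simplest related arguments I know of concern self-adjoint operators. Zero measure for the critical almost Mathieu operator is due to Last [L] and Avila and Krikorian [AK]. Becker, Jitomirskaya and Krasovsky [BJK] give three shorter routes to it:

- Kotani theory together with the vanishing of the Lyapunov exponent.
- Last's bound for periodic approximants together with a refined continuity theorem for spectra.
- A direct cover built from return times, a boundary-resolvent lemma, a Lax pair with finite-rank error, and Lidskii's inequality. This also gives Hausdorff dimension at most $1/2$. See [BJK2] for extended Harper operators.

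For the self-dual extended Harper model, Han [H] gave a short proof that there are no eigenvalues outside a countable set of phases.

### What is new

The exclusion of eigenvalues at every phase is, to my knowledge, new. It answers the question in [CFO] for $\lambda_1=\lambda_2=1$. Both halves of the proof are also new, and they are independent of each other.

- **No eigenvalues (§3).** Certain moments of an eigenvector satisfy a three-term recurrence that does not involve $\theta$. The dual moments satisfy the same recurrence, and a Wronskian forces the two sequences to agree. But one tends to zero and the other does not.
- **Zero measure (§4).** For each $\varepsilon>0$ and suitable large $q$, the set $\operatorname{Re}\Sigma$ lies within $15\varepsilon/q$ of the eigenvalues of a single Hermitian matrix of size at most $18q$. Only norm estimates are needed, and none of the tools listed above.

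Beyond basic Hilbert space and integration theory, we use only Fejér's theorem and Dirichlet's approximation theorem. The criticality of the transfer cocycle [FOZ, Theorem 1.2], which is the route to zero measure in that paper, is neither used nor reproved. No dimension bound is claimed.

Several ideas are borrowed. The factorization and duality in §2 appear in [FOZ]; they are $2\times2$ identities, which we verify. Riedel [R] studied difference equations for the moments of eigenstates of the almost Mathieu operator. Averaging over cutoffs comes from Avron, van Mouche and Simon [AMS]. Adapting the cutoff to weak bonds, and controlling the phase by a commutator, are ideas from [BJK]. Here one scalar function does both jobs.

## 2. Two reflections

Let $\omega=e^{2\pi i\beta}$. For an operator $w$, write $\operatorname{Re}w=(w+w^*)/2$ and $\operatorname{Im}w=(w-w^*)/2i$. If $w$ is unitary on a Hilbert space $\mathcal H$, then
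$$
J(w)=\begin{pmatrix}0&w\\ w^*&0\end{pmatrix},\qquad
C(w)=\begin{pmatrix}\operatorname{Im}w&\operatorname{Re}w\\ \operatorname{Re}w&-\operatorname{Im}w\end{pmatrix}
$$
are self-adjoint operators on $\mathcal H\oplus\mathcal H$ with square $1$. We also let operators on $\mathcal H$ act componentwise on $\mathcal H\oplus\mathcal H$. Inner products are linear in the second argument.

Call $(u,v)$ a *pair* if $u,v$ are unitaries on $\mathcal H$ with $vu=\omega uv$, and set $U(u,v)=J(u)C(v)$. On $\ell^2(\mathbb Z)$ let
$$
(Tf)_n=f_{n-1},\qquad (V_\theta f)_n=e^{2\pi i\theta}\omega^nf_n .
$$
Then $(T,V_\theta)$ is a pair, and
$$
U_\theta=U(T,V_\theta),\qquad T^{-m}U_\theta T^m=U_{\theta+m\beta}.\tag{1}
$$
The unitaries $U_\theta$ are norm continuous in $\theta$, so their spectra vary continuously in the Hausdorff metric. By (1) the spectrum is constant on a dense set of phases. Hence it is a fixed set $\Sigma$.

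Matrix multiplication gives two rules. For every bounded operator $a$,
$$
\operatorname{diag}(a,\,u^*au)\ \text{ commutes with }J(u).\tag{2}
$$
If $a$ and $b$ commute with $v$, then
$$
[\operatorname{diag}(a,b),\,C(v)]=(a-b)\operatorname{Re}v\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{3}
$$
When applying (2), we use that $u^*h(v)u=h(\omega v)$ for every Laurent polynomial $h$.

**Duality.** Let
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\Lambda=\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix}.
$$
Then $J(w)=(\operatorname{Re}w)\sigma_1-(\operatorname{Im}w)\sigma_2$ and $C(w)=(\operatorname{Re}w)\sigma_1+(\operatorname{Im}w)\sigma_3$. The map $X\mapsto\Lambda X\Lambda^*$ sends $(\sigma_1,\sigma_2,\sigma_3)$ to $(\sigma_1,-\sigma_3,\sigma_2)$. It therefore sends $J(w)$ to $C(w)$, and $C(w)$ to $J(w^*)$. Hence
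$$
\Lambda U_\theta\Lambda^*=C(T)J(V_\theta^*)=U(V_\theta^*,T)^{-1}.\tag{4}
$$
Note that $(V_\theta^*,T)$ is again a pair.

## 3. There are no eigenvalues

**Lemma 1.** *Let $(u,v)$ be a pair, and suppose that $U(u,v)\psi=z\psi$, where $\|\psi\|=1$ and $z=\xi+i\eta$ with $\xi,\eta$ real. Put*
$$
a_m=\begin{cases}\langle\psi,v^m\psi\rangle,& m\text{ even},\\ \langle\psi,v^mC(v)\psi\rangle,& m\text{ odd}.\end{cases}
$$
*Then for all $m\ge1$,*
$$
a_{m+1}-a_{m-1}=\kappa_ma_m,\qquad
\kappa_m=\begin{cases}-2\tan\pi m\beta,& m\text{ even},\\ 2\eta^2\cot\pi m\beta-2\xi^2\tan\pi m\beta,& m\text{ odd}.\end{cases}\tag{5}
$$

*Proof.* Write $J=J(u)$, $C=C(v)$, $\sigma=\sigma_3$ and $\langle X\rangle=\langle\psi,X\psi\rangle$. The eigenvalue equation says that $C\psi=zJ\psi$, and $|z|=1$. So for every bounded $X$,
$$
\bar z\langle XC\rangle=\langle XJ\rangle,\qquad z\langle CX\rangle=\langle JX\rangle,\qquad \langle CXC\rangle=\langle JXJ\rangle.\tag{6}
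$$
Also, $v$ commutes with $C$ and $\sigma$, and
$$
\sigma J=-J\sigma,\qquad i(\sigma C+C\sigma)=v-v^{-1}.\tag{7}
$$

Fix $m\geq 1$ and let $t=\tan\pi m\beta$. This number is finite and nonzero because $\beta$ is irrational, and $\omega^m=(1+it)/(1-it)$. By (2),
$$
A=v^m(1-it\sigma)=(1-it)\operatorname{diag}(v^m,\omega^mv^m)
$$
commutes with $J$. Hence $B=\sigma A=v^m(\sigma-it)$ anticommutes with $J$.

*Let $m$ be even.* By (6), $\langle B+CBC\rangle=\langle B+JBJ\rangle=0$. By (7), $i(\sigma+C\sigma C)=(v-v^{-1})C$. Therefore
$$
0=i\langle B+CBC\rangle=\langle v^m(v-v^{-1})C\rangle+2t\langle v^m\rangle=a_{m+1}-a_{m-1}+2ta_m .
$$

*Let $m$ be odd.* Put $r=\bar z\langle v^m\sigma C\rangle$ and $r'=z\langle v^mC\sigma\rangle$. By (6), we have $\bar z\langle AC\rangle=z\langle CA\rangle$ and $\bar z\langle BC\rangle=-z\langle CB\rangle$. Written out, these identities are
$$
\bar za_m-itr=za_m-itr',\qquad r-it\bar za_m=-r'+itza_m .
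$$
Thus $r-r'=-2\eta a_m/t$ and $r+r'=2it\xi a_m$. By (7),
$$
a_{m+1}-a_{m-1}=i(zr+\bar zr')=i\xi(r+r')-\eta(r-r')=\Bigl(\frac{2\eta^2}{t}-2\xi^2t\Bigr)a_m.\qquad\square
$$

**Proposition 2.** *For every $\theta$, the operator $U_\theta$ has no eigenvalues.*

*Proof.* Suppose that $U_\theta\psi=z\psi$ with $\|\psi\|=1$. Let $(a_m)$ be the sequence of Lemma 1 for $\psi$ and the pair $(T,V_\theta)$. By (4), $\varphi=\Lambda\psi$ is a unit eigenvector of $U(V_\theta^*,T)$ with eigenvalue $\bar z$. Let $(b_m)$ be its sequence, so that $b_m=\langle\varphi,T^m\varphi\rangle$ for even $m$ and $b_m=\langle\varphi,T^mC(T)\varphi\rangle$ for odd $m$.

The coefficients $\kappa_m$ do not change when $z$ is replaced by $\bar z$. Both sequences therefore solve the same recurrence (5), and
$$
W_m=a_mb_{m+1}-a_{m+1}b_m
$$
satisfies $W_m=-W_{m-1}$ for $m\ge1$. We have $|a_m|\le1$, and $b_m\to0$ because $T^m\to0$ weakly. So $W_m\to0$, which forces $W_0=0$. As $a_0=b_0=1$, this gives $a_1=b_1$. By (5), $a_m=b_m$ for all $m\ge0$, and so $a_m\to0$.

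On the other hand, writing $|\psi_n|^2=|\psi_{\uparrow,n}|^2+|\psi_{\downarrow,n}|^2$, we have
$$
|a_{2m}|=\Bigl|\sum_n|\psi_n|^2\omega^{2mn}\Bigr| .
$$
Choose $m_j\to\infty$ with $\omega^{m_j}\to1$. Then $|a_{2m_j}|\to1$ by dominated convergence, a contradiction. $\square$

## 4. The spectrum has measure zero

We will cut an approximate eigenvector down to length $O(q)$, translate it to the origin, and undo the resulting change of phase. Done naively, cutting and changing the phase each cost $O(1/q)$. The following function gains a factor $\varepsilon$ in both steps.

**Lemma 3.** *For every $\varepsilon>0$ there is a Laurent polynomial $h$, real on the unit circle, such that*
$$
|\operatorname{Re}w|\,\bigl|1+h(\omega w)-h(w)\bigr|\le\varepsilon\qquad\text{for all }|w|=1.\tag{8}
$$

*Proof.* Since $1/|\operatorname{Re}w|$ is not integrable on the circle, the mean $M_\delta$ of $(|\operatorname{Re}w|+\delta)^{-1}$ tends to infinity as $\delta\downarrow0$. Choose $\delta$ with $M_\delta\ge2/\varepsilon$. The continuous function $g_*(w)=M_\delta^{-1}(|\operatorname{Re}w|+\delta)^{-1}$ has mean $1$ and satisfies $|g_*(w)\operatorname{Re}w|\le\varepsilon/2$.

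Let $g(w)=1+\sum_{0<|j|\le d}g_jw^j$ be a Fejér mean of $g_*$ with $\|g-g_*\|_\infty\le\varepsilon/2$. Then $g$ is real and $|g(w)\operatorname{Re}w|\le\varepsilon$. Set
$$
h(w)=\sum_{0<|j|\le d}\frac{g_j}{\omega^j-1}\,w^j .
$$
This function is real on the circle, and $1+h(\omega w)-h(w)=g(w)$. $\square$

Fix $\varepsilon>0$, and let $h$ and $d$ be as above. Write $U=U_0$ and $U'=\frac{d}{d\theta}U_\theta\big|_{\theta=0}$. The *support* of a vector $\psi$ is the set of sites $n$ with $|\psi_n|\ne0$.

**Lemma 4 (cutting).** *Let $z\in\Sigma$ and $q\ge1+\|h\|_\infty$. There are $s\in\mathbb R$ and a unit vector $\varphi$, supported in $[s-2q,s+2q]$, such that $\|(U-z)\varphi\|\le2\varepsilon/q$.*

*Proof.* Put $y_n=n+h(\omega^n)$. By (8),
$$
|\cos2\pi n\beta|\,|y_{n+1}-y_n|\le\varepsilon.\tag{9}
$$
Let $f(y)=\max(q-|y|,0)$. In $L^2(\mathbb R)$ we have $\|f\|_2^2=2q^3/3$ and $\|f'\|_2^2=2q$, so $\|f'\|_2=\sqrt3\,\|f\|_2/q$. For $s\in\mathbb R$, let $F_s$ act at site $n$ by the matrix
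$$
\operatorname{diag}\bigl(f(y_n-s),\,f(y_{n+1}-s)\bigr).
$$
For every vector $\psi$,
$$
\int_{\mathbb R}\|F_s\psi\|^2\,ds=\|f\|_2^2\,\|\psi\|^2.\tag{10}
$$
By (2), $F_s$ commutes with $J(T)$. So by (3),
$$
\|[U,F_s]\psi\|^2=\sum_n\cos^2(2\pi n\beta)\,\bigl|f(y_{n+1}-s)-f(y_n-s)\bigr|^2\,|\psi_n|^2 .
$$
Integrating in $s$, and using $\|f(\cdot+a)-f\|_2\le|a|\,\|f'\|_2$ together with (9), we get
$$
\int_{\mathbb R}\|[U,F_s]\psi\|^2\,ds\le\varepsilon^2\|f'\|_2^2\,\|\psi\|^2.\tag{11}
$$

Since $z\in\Sigma$, there is a unit vector $\psi$ with $\|(U-z)\psi\|\le\varepsilon/(4q)$. Write $(U-z)F_s\psi=F_s(U-z)\psi+[U,F_s]\psi$. Then (10), (11) and the triangle inequality give
$$
\Bigl(\int\|(U-z)F_s\psi\|^2ds\Bigr)^{1/2}\le\Bigl(\frac14+\sqrt3\Bigr)\frac{\varepsilon}{q}\,\|f\|_2<\frac{2\varepsilon}{q}\Bigl(\int\|F_s\psi\|^2ds\Bigr)^{1/2}.
$$
Hence $\|(U-z)F_s\psi\|<(2\varepsilon/q)\|F_s\psi\|$ for some $s$. This vector $F_s\psi$ is nonzero, and it is supported where $|n-s|\le q+1+\|h\|_\infty\le2q$. Normalize it to obtain $\varphi$. $\square$

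**Lemma 5 (changing the phase).** *There is a bounded operator $K$, which enlarges supports by at most $d$ sites on each side, such that $\|U'-[K,U]\|\le2\pi\varepsilon$.*

*Proof.* By (4), $\Lambda U_\theta\Lambda^*=C(T)J_\theta$, where $J_\theta=J(e^{-2\pi i\theta}V_0^*)$. The derivative of $J_\theta$ at $\theta=0$ is $J'=2\pi i\,[\operatorname{diag}(0,1),J_0]$. Put
$$
L=2\pi i\operatorname{diag}\bigl(h(T),\,1+h(\omega T)\bigr),\qquad K=\Lambda^*L\Lambda .
$$
By (2), applied to the pair $(V_0^*,T)$, the operator $\operatorname{diag}(h(T),h(\omega T))$ commutes with $J_0$. So $[L,J_0]=J'$, and
$$
\Lambda\bigl([K,U]-U'\bigr)\Lambda^*=[L,C(T)J_0]-C(T)J'=[L,C(T)]\,J_0 .
$$
By (3), (8) and the functional calculus for $T$, the right side has norm at most $2\pi\varepsilon$. The entries of $K$ are linear combinations of the $T^j$ with $|j|\le d$, which gives the claim about supports. $\square$

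**Proposition 6.** *The set $\Sigma$ has Lebesgue measure zero.*

*Proof.* By Dirichlet's theorem there are coprime $p,q$, with $q$ arbitrarily large, such that $|\beta-p/q|<q^{-2}$. Below, the constants in $O(\cdot)$ and the meaning of "large $q$" depend on $\varepsilon$ and $h$, but not on $z$. Let $q$ be large, let $z\in\Sigma$, and take $s$ and $\varphi$ from Lemma 4.

*Translate to the origin.* Modulo $1$, the numbers $jp/q$ with $0\le j<q$ run through all multiples of $1/q$. Choose such a $j$ for which $\lfloor s\rfloor\beta+jp/q$ is within $1/q$ of an integer, and let $m=\lfloor s\rfloor+j$. Then $|m-s|\le q$, and $m\beta\equiv\tau\pmod1$ for some $|\tau|\le2/q$. By (1), the unit vector $\varphi_1=T^{-m}\varphi$ is supported in $[-3q,3q]$ and satisfies
$$
\|(U_\tau-z)\varphi_1\|\le2\varepsilon/q .
$$

*Undo the phase.* We have the identity
$$
(U-z)(1-\tau K)=(1-\tau K)(U_\tau-z)-\bigl(U_\tau-U-\tau[K,U]\bigr)+\tau K(U_\tau-U).
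$$
Also $U_\tau=U+\tau U'+O(\tau^2)$ in norm. By Lemma 5, the vector $\chi=(1-\tau K)\varphi_1$ therefore satisfies
$$
\|(U-z)\chi\|\le\frac{2\varepsilon}{q}+\frac{4\pi\varepsilon}{q}+O(q^{-2}),\qquad\|\chi\|=1+O(q^{-1}).
$$
Note that $2+4\pi<15$. So for large $q$, the vector $\chi$ is nonzero, is supported in $[-4q,4q]$, and obeys
$$
\|(U-z)\chi\|\le\frac{15\varepsilon}{q}\,\|\chi\|.\tag{12}
$$

*Count.* Let $P$ be the orthogonal projection onto the vectors supported in $[-4q,4q]$. Its rank is $16q+2\le18q$. Let $H$ be the restriction of $P(\operatorname{Re}U)P$ to the range of $P$. This Hermitian matrix does not depend on $z$.

Since $U$ is normal, $\|(U^*-\bar z)\chi\|=\|(U-z)\chi\|$. Hence (12) gives
$$
\|(H-\operatorname{Re}z)\chi\|\le\frac{15\varepsilon}{q}\,\|\chi\| ,
$$
so $\operatorname{Re}z$ is within $15\varepsilon/q$ of an eigenvalue of $H$.

Thus $\{\operatorname{Re}z:z\in\Sigma\}$ is covered by at most $18q$ intervals of length $30\varepsilon/q$, and its measure is at most $540\varepsilon$. As $\varepsilon$ was arbitrary, it is a null set. Since $\arccos$ is locally Lipschitz on $(-1,1)$, the set $\Sigma$ is null in the circle. $\square$

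## 5. Proof of the Theorem

We saw in §2 that $\Sigma$ does not depend on $\theta$. By Proposition 6, every spectral measure of $U_\theta$ is supported on a null set, so there is no absolutely continuous spectrum. By Proposition 2 there are no eigenvalues. Hence the spectrum is purely singular continuous for every $\theta$.

The set $\Sigma$ is compact and nonempty. It contains no arc, because it is null. It has no isolated point, because an isolated point of the spectrum of a unitary operator is an eigenvalue. So $\Sigma$ is a Cantor set of measure zero. $\blacksquare$
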